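\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\avg}{-\!\!\!\!\!\!\int}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Universal Covers for Hausdorff Limits of Weighted Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a Gromov-Hausdorff limit of complete $n$-manifolds on which
$\Ric+\Hess f+\frac{1}{n-1}df\otimes df$ is uniformly bounded below for some uniformly bounded functions $f$. We prove that $Y$ has a simply connected universal cover. The constant $\frac1{n-1}$ is optimal when $n\ge3$, and the bound on $f$ cannot be omitted when $n\geq 4$.
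\end{abstract}

\section{Introduction}

Gromov-Hausdorff limits of manifolds with Ricci curvature bounded below can have complicated local topology, but their small loops are well behaved. Sormani and Wei proved that every such limit has a universal cover \cite{SW1}, \cite[Theorem 1.1]{SW2}. This cover was shown to be simply connected by Pan and Wei in the noncollapsed case \cite{PW}, and by Wang in general \cite{W1}. The corresponding theorems for $RCD^*(K,N)$ spaces with $1<N<\infty$ are due to Mondino and Wei \cite{MW} and to Wang \cite{W2}. They also apply to limits of manifolds whose negative Ricci curvature has Kato constant uniformly below $1/(n-2)$, because Carron, Mondello and Tewodrose proved that these limits are bi-Lipschitz to $RCD$ spaces \cite{CMT}.

Here we ask how far the curvature hypothesis in the theorem of Sormani and Wei can be weakened. Given a smooth function $f$ on $(M^n,g)$, $n\ge2$, the Bakry-\'Emery tensors are
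\[
\Ric_f^N=\Ric+\Hess f-\frac{df\otimes df}{N-n}.
\]
A lower bound on $\Ric_f^N$ becomes weaker as $N$ runs from $n$ to $\infty$, and weaker still as $N$ continues from $-\infty$ up to $n$. The results above belong to the range $n\le N<\infty$. We go to $N=1$, the condition studied by Wylie and Yeroshkin \cite{Wy,WY}, and assume
\begin{equation}\label{cond}
\Ric_f^1=\Ric+\Hess f+\frac{df\otimes df}{n-1}\ge (n-1)Hg,\qquad |f|\le\Lambda .
\end{equation}
There is no assumption on the derivatives of $f$ or on volume.

\begin{theo}\label{main}
Let $(Y,p)$ be the pointed Gromov-Hausdorff limit of complete manifolds $(M_i^n,p_i)$, each carrying a function $f_i$ which satisfies \eqref{cond} with the same $H$ and $\Lambda$. Then for every $x\in Y$ and $R>0$ there is $r>0$ such that every loop in $B_x(r)$ is contractible in $B_x(R)$. In particular $Y$ has a universal cover, and this cover is simply connected.
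\end{theo}

Taking $f_i=0$ recovers \cite[Theorem 1.1]{SW2} and the main theorem of \cite{W1}. Theorem~\ref{main} covers every $N\in(-\infty,1]\cup[n,\infty]$, and this is the whole range in which it holds.

\begin{theo}\label{sharp}
(a) If $n\ge3$ and $\frac1{n-1}$ is replaced in \eqref{cond} by any larger constant, then $Y$ need not have a universal cover, even if the $M_i$ are closed with uniformly bounded diameter.

(b) If $n\ge4$ and the bound on $f_i$ is dropped, then $Y$ need not have a universal cover, even if $\Ric+\Hess f_i\ge0$.
\end{theo}

Theorem~\ref{main} also applies to limits under spectral Ricci bounds and to limits of sub-static manifolds (Corollaries~\ref{spectral} and~\ref{substatic}). It concerns limits of smooth manifolds, so it does not contain the synthetic results of \cite{MW,W2}. We do not claim that small simply connected neighborhoods exist.

The proof in \cite{SW2} starts from a regular point, that is, a point whose tangent cones are Euclidean. Such points are supplied by the theory of Cheeger and Colding \cite{CC1,CC2}, in which an almost line produces a function with small Hessian. Parts of that theory have been extended to $N=\infty$ by Wang and Zhu \cite{WZ} when $|\nabla f|$ is bounded, and by Jaramillo \cite{Ja} when $f$ is bounded. At $N=1$ the Hessian estimate is false, as one sees from the warped products in Wylie's splitting theorem \cite{Wy}.

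\begin{ex}
Let $n\geq3$ and let $a:\R\to[1,2]$ be smooth and periodic. On $\R\times S^{n-1}$ take $g=dt^2+\epsilon^2a(t)^2g_{S^{n-1}}$ and $f=(n-1)\log a$. Then $\Ric_f^1\ge0$ for small $\epsilon$. The Busemann function $t$ has Hessian $(a'/a)(g-dt^2)$, which can be arbitrarily large on average.
\end{ex}

Most of our work therefore goes into finding regular points by another method.

\begin{theo}\label{regular}
Let $Y$ be as in Theorem~\ref{main} and not a point, and let $\mu$ be a renormalized limit of the measures $e^{-f_i}\vol$. For $\mu$-almost every $y$ there is an integer $1\le k\le n$ such that every tangent cone at $y$ is isometric to $\R^k$.
\end{theo}

We use a maximal independent family of distance functions as coordinates. Laplacian comparison alone shows that, after blowing up and making a linear change, their gradients are almost orthonormal. In place of a Hessian bound we use an integral formula of Li and Xia \cite{LX}. It controls the Hessian of a test function up to a multiple of the metric, and so gives a conservation law of Clairaut type along geodesics. This law determines the coordinate velocity of a typical geodesic up to sign. The excess estimate and the Poincar\'e inequality then rule out changes of sign.

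Section~\ref{covsect} contains the facts about covers that we need. In Section~\ref{ricsect} we prove Theorems~\ref{regular} and~\ref{main}. Section~\ref{appl} contains the applications and the proof of Theorem~\ref{sharp}.

\section{Covering Spaces and Small Loops}\label{covsect}

In this section $Y$ is a complete, locally compact length space. We write $B_x(r)$ for the open ball and $d_z=d(z,\cdot)$. A connected cover of a connected open subset of $Y$ is given the lifted length metric, so its projection to $Y$ does not increase distances.

\subsection{Covers and Contractions}

Call a loop \emph{$\delta$-trivial in $U$} if it is homotopic in $U$ to a product of conjugates of loops of diameter less than $\delta$. Such a loop bounds, in $U$, a disk with finitely many disjoint holes whose boundary loops have diameter less than $\delta$. The first lemma is a version of the stabilization argument of \cite{SW2}.

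\begin{lem}\label{count}
Let $U=B_x(R)$. Suppose there are $\rho,C>0$ such that, in every connected cover of $U$, each lift of $x$ has at most $C$ lifts of $x$ at distance less than $\rho$. Then there is $r>0$ such that every loop in $B_x(r)$ is $\delta$-trivial in $U$ for all $\delta>0$.
\end{lem}

\begin{proof}
By \cite[p.~81]{Sp} there is a connected cover $\hat U_j$ of $U$ to which a loop lifts closed exactly when it is $(1/j)$-trivial. These covers form a tower. Choose compatible lifts $\hat x_j$ of $x$, and let $A_j$ be the set of lifts of $x$ in $B_{\hat x_j}(\rho)$. Path lifting shows that $A_{j+1}$ projects onto $A_j$. As $|A_j|\le C$, these projections are eventually bijective. Hence there is $0<r<R$ such that, for all large $j$, every other lift of $x$ is at distance at least $3r$ from $\hat x_j$.

The preimage of $B_x(r)$ is the union of the $r$-balls about the lifts of $x$, so $B_{\hat x_j}(r)$ is open and closed in it. If $\hat z\in B_{\hat x_j}(r)$ lies over $z$, the lift from $\hat z$ of a fixed segment from $z$ to $x$ must end at $\hat x_j$. Thus $B_{\hat x_j}(r)$ projects injectively, and loops in $B_x(r)$ lift closed to every $\hat U_j$.
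\end{proof}

The next lemma is due to Wang \cite{W2}. We include its short proof.

\begin{lem}\label{wang}
Suppose the conclusion of Lemma~\ref{count} holds for all $x\in Y$ and all small $R$. Then for every $x$ and $R$ there is $r>0$ such that loops in $B_x(r)$ are contractible in $B_x(R)$.
\end{lem}

\begin{proof}
Let $\epsilon_l=2^{-l-2}R$ for $l\ge1$. By compactness there are $0<\delta_l\le\epsilon_l$ with the following property. Any loop in $B_x(R)$ of diameter less than $\delta_l$ is $\delta$-trivial in its own $\epsilon_l$-neighborhood for all $\delta>0$.

Span a loop in $B_x(\delta_1/2)$ by a disk with holes whose boundary loops have diameter less than $\delta_2$. Span each of these in the same way using $\delta_3$, and continue. At stage $l$, extend the map over each hole by one of its boundary values. The resulting map $h_l$ of the disk has oscillation at most $2\delta_{l+1}$ at each point, and $d(h_l,h_{l+1})\le2\epsilon_{l+1}$. So the $h_l$ converge uniformly to a continuous contraction in $B_x(R)$.
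\end{proof}

\subsection{Covers of Limit Spaces}

A cover of a ball in a limit space is locally a limit of covers; compare the relative $\delta$-covers of \cite{SW2}.

\begin{lem}\label{transfer}
Let complete manifolds $(M_i,x_i)$ converge to $(Y,x)$. Let $\pi:\hat U\to U$ be a connected cover of an open set $U\supset B_x(R)$, and let $\pi(\hat x)=x$. Then there are Riemannian covers $(\hat M_i,\hat x_i)$ of $(B_{x_i}(R/2),x_i)$ such that the closed $R/10$-balls about $\hat x_i$ converge to the closed $R/10$-ball about $\hat x$, all with the restricted metrics. The closed $R/4$-balls about $\hat x_i$ are compact.
\end{lem}

\begin{proof}
Choose $\delta<R/100$ such that $B_z(20\delta)$ is evenly covered whenever $d(x,z)\le 3R/4$. Let $\{z_a\}$ be a finite $\delta$-net in the closed ball of radius $3R/4$, and let $z_{a,i}\to z_a$. For large $i$ the sets $U_{a,i}=B_{z_{a,i}}(2\delta)\cap B_{x_i}(R/2)$ cover $B_{x_i}(R/2)$.

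If $U_{a,i}$ meets $U_{b,i}$ then $d(z_a,z_b)<5\delta$, and lifting a segment gives a bijection $\pi^{-1}(z_a)\to\pi^{-1}(z_b)$. By the choice of $\delta$ these bijections satisfy the cocycle condition. Use them to glue the sets $U_{a,i}\times\pi^{-1}(z_a)$ into a cover of $B_{x_i}(R/2)$. Balls of radius $3\delta$ centered in $B_{x_i}(R/3)$ are evenly covered by it.

Let $\phi_i$ be Hausdorff approximations from $M_i$ to $Y$ with $\phi_i(x_i)=x$. Send $(w,\hat z_a)$ to the lift of $\phi_i(w)$ in the sheet through $\hat z_a$. This map is well defined. Let $\hat x_i$ be the lift of $x_i$ sent to $\hat x$, and $\hat M_i$ its component. Over $B_{x_i}(R/3)$ the map is an $o(1)$-Hausdorff approximation between corresponding $\delta$-balls. A path of length at most $R/5$ in either cover splits into a bounded number of pieces shorter than $\delta/2$. Transferring these pieces one at a time proves the convergence. The last assertion follows from the completeness of $M_i$.
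\end{proof}

\section{Limit Spaces with $\Ric_f^1\ge(n-1)H$}\label{ricsect}

We may assume $H\le0$, and we put $\kappa=-(n-1)H$. Integrals on a weighted manifold are taken with respect to a constant multiple $m$ of $e^{-f}\vol$, and a barred integral is an average. The operator $\Delta_f=\Delta-\ip{\nabla f}{\nabla\cdot}$ is symmetric for $m$.

\subsection{Comparison Estimates}

Let $M$ satisfy \eqref{cond}; it need not be complete. Call $B_x(\rho)$ \emph{admissible} if $B_x(5\rho)$ has compact closure and $25\kappa\rho^2\le1$. Throughout this subsection all points and balls lie in an admissible ball, or in a limit of such balls. Let $\gamma_{zy}:[0,1]\to M$ be the minimal geodesic from $z$ to $y$, which is unique for almost every $y$. The first lemma is a form of the comparison theorems of \cite{WY}.

\begin{lem}\label{comp}
There is $\nu=\nu(n,\Lambda)\ge3$ such that $\Delta_fd_z\le(\nu-1)/d_z$ away from $z$, in the sense of distributions. Moreover:

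(a) $m(B_z(s))/s^\nu$ is nonincreasing in $s$;

(b) for $\frac12\le t\le1$, the map $y\mapsto\gamma_{zy}(t)$ pushes $m$ forward to a measure at most $2^\nu m$;

(c) if $v$ is Lipschitz and $v_s$ is its mean on $B_x(s)$, then
\[
\avg_{B_x(s)}|v-v_s|\le Cs\,\avg_{B_x(2s)}|\nabla v|.
\]
\end{lem}

\begin{proof}
Let $\psi=e^{f/(n-1)}$ and $a=e^{2\Lambda/(n-1)}$. Along a unit speed minimal geodesic from $z$ we have $(\Delta d_z)'\le-(\Delta d_z)^2/(n-1)-\Ric(\nabla d_z,\nabla d_z)$. Thus $w=\psi^2\Delta_fd_z$ satisfies
\[
w'\le-\frac{w^2}{(n-1)\psi^2}+\kappa\psi^2\le-\frac{w^2}{(n-1)a}+\kappa a .
\]
The function $2(n-1)a/t$ satisfies the opposite inequality while $\kappa t^2\le1$, and exceeds $w$ for small $t$. So we may take $\nu=2(n-1)a^2+1$. It follows that the density of $m$ in polar coordinates, divided by $t^{\nu-1}$, is nonincreasing. This gives the distributional inequality, (a) and (b). To get (c), integrate $|\nabla v|$ along $\gamma_{zy}$ and apply (b) from both ends, as in the segment inequality of \cite{CC1}.
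\end{proof}

Next is the excess estimate of Abresch and Gromoll \cite{AG}, with their proof. Put $\theta=1/(\nu-1)$.

\begin{lem}\label{excess}
In a limit of admissible balls, let $x$ be a midpoint of $z$ and $z'$, where $d(z,z')=2\rho$. Then for $s\le\rho/10$,
\[
d_z+d_{z'}-2\rho\le C(n,\Lambda)\,s\,(s/\rho)^\theta\quad\text{on }B_x(s).
\]
\end{lem}

\begin{proof}
Use the same letters for approximating points in the manifolds. There $e=d_z+d_{z'}-d(z,z')$ is nonnegative and $2$-Lipschitz, $e(x)\to0$, and $\Delta_fe\le A:=4\nu/\rho$ on $B_x(4s)$. Let $y\in B_x(s)$ and $c=s(s/\rho)^\theta$. We may assume $d(x,y)>c$. Set
\[
G(t)=A\int_t^{2s}\tau^{1-\nu}\int_\tau^{2s}\sigma^{\nu-1}\,d\sigma\,d\tau .
\]
Then $G'\le0$ and $G''+(\nu-1)G'/t=A$. So $e-G(d_y)$ is $\Delta_f$-superharmonic on $\{c<d_y<2s\}$. It is nonnegative on the outer boundary and eventually negative at $x$. Hence it is negative somewhere on the inner boundary, and
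$e(y)\le2c+G(c)\le 2c+CAs^\nu c^{2-\nu}\le Cc$.
\end{proof}

The following lemma replaces the usual Hessian estimate. For a smooth function $h$ define
\[
S(h)=\Hess h-\frac{\ip{\nabla f}{\nabla h}}{n-1}\,g,\qquad
Lh=\operatorname{tr}S(h)=\Delta h-\frac n{n-1}\ip{\nabla f}{\nabla h}.
\]
The operator $L$ is symmetric for $e^{-f/(n-1)}m$, a measure uniformly comparable to $m$.

\begin{lem}\label{clairaut}
(a) For every compactly supported Lipschitz function $\phi$,
\[
\int\phi^2|S(h)|^2\le C\int\phi^2(Lh)^2+C\int(\kappa\phi^2+|\nabla\phi|^2)|\nabla h|^2 .
\]
(b) Along a geodesic $\gamma$ with unit tangent $T$, the oscillation of $|\nabla h\wedge T|$ is at most $\int_\gamma|S(h)|$.
\end{lem}

\begin{proof}
Write $S=S(h)$ and $\alpha=\ip{\nabla f}{\nabla h}/(n-1)$. Let
\[
X=S(\nabla h)-(Lh)\nabla h=\nabla_{\nabla h}\nabla h-(\Delta h)\nabla h+(n-1)\alpha\nabla h .
\]
We use the following pointwise form of the formula of \cite{LX}:
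\[
\divg X-\ip{\nabla f}{X}=|S|^2-(Lh)^2+\Ric_f^1(\nabla h,\nabla h).
\]
Indeed, by Bochner's formula both sides are equal to
\[
|\Hess h|^2-(\Delta h)^2+(\Ric+\Hess f)(\nabla h,\nabla h)+2(n-1)\alpha\Delta h-(n-1)^2\alpha^2 .
\]
Multiply by $\phi^2$, integrate, and use $|X|\le(|S|+|Lh|)|\nabla h|$ to obtain (a).

For (b), note that $\nabla_T\nabla h=S(T)+\alpha T$. Hence $\nabla_T(\nabla h\wedge T)=S(T)\wedge T$.
\end{proof}

Finally, if $u,v,\phi$ are Lipschitz, $\phi$ has compact support and $\Delta_fu$ is a measure, then integration by parts gives
\begin{equation}\label{parts}
\Big|\int\phi\ip{\nabla u}{\nabla v}\Big|\le\sup_{\operatorname{supp}\phi}|v|\,\Big(\int|\nabla\phi||\nabla u|+\int|\phi|\,d|\Delta_fu|\Big).
\end{equation}
This applies to distance functions. Indeed $(\nu-1)/d_z-\Delta_fd_z$ is a nonnegative measure, and testing it against a cutoff shows that
\begin{equation}\label{mass}
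|\Delta_fd_z|(B_x(2s))\le Cm(B_x(s))/s\qquad\text{if }d(x,z)\ge8s .
\end{equation}

\subsection{Renormalized Measures and Blow-ups}

Let complete manifolds $M_i$ satisfying \eqref{cond} converge to a space $Y$ with more than one point. Normalize $m_i$ so that the unit ball about the base point has measure one. By Lemma~\ref{comp}(a), a subsequence of the $m_i$ converges to a measure $\mu$ of full support, as in \cite{CC2}. This measure also satisfies (a) at small scales. So it is locally doubling, small spheres are null, and it has no atoms.

We use the same symbol for a point or ball of a limit space and for approximating points or balls. We often omit the index from functions on the manifolds. Functions $F_i$ \emph{converge weakly} to $F$ if $F_im_i\to F\mu$ as measures.

If the concentric double of the ball $B$ is admissible, then
\begin{equation}\label{modulus}
\limsup_{i\to\infty}\ \sup_{z,z'\in B,\ d(z,z')\le t}\ \int_B|\nabla d_z-\nabla d_{z'}|^2\le\omega(t),\qquad\text{where }\lim_{t\to0}\omega(t)=0 .
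\end{equation}
To see this, let $s=\sqrt t$ and cover $B\setminus B_z(10s)$ by $s$-balls of bounded overlap. Apply \eqref{parts} and \eqref{mass} on each, with $u=v=d_z-d_{z'}$. The integral is then at most $Ct/s+4m_i(B_z(10s))$, and $\mu$ has no atoms.

For a map $u=(u_1,\dots,u_k)$ and $\beta\in\R^k$, write $u_\beta=\sum\beta_au_a$.

\begin{prop}\label{blowup}
For $\mu$-almost every $y\in Y$ there is $1\le k\le n$ with the following property. Every tangent cone $(Z,q)$ at $y$ is a measured limit of complete weighted manifolds $(X_j,q_j)$ satisfying \eqref{cond} with $H_j\to0$. The $X_j$ carry uniformly Lipschitz maps $u:X_j\to\R^k$, converging to a map $u:Z\to\R^k$, and smooth functions $h_1,\dots,h_k$. On every ball $B$ of fixed radius about $q_j$ the following hold as $j\to\infty$.

(i) $|\Delta_fu_a|(B)\to0$, and the matrix $\ip{\nabla u_a}{\nabla u_b}$ converges weakly to a constant positive definite matrix.

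(ii) $\sup_{z\in B}\int_B|\nabla u_1\wedge\dots\wedge\nabla u_k\wedge\nabla d_z|^2\to0$.

(iii) Let $h$ be any $h_a$ or $h_a+h_b$. Then $\int_B|\nabla h|^2$ is bounded and $\int_B|S(h)|^2\to0$. For a dense set of $\beta$, the function $|\nabla h\wedge\nabla u_\beta|$ converges weakly to a constant.

(iv) $du(\nabla h_a)$ converges weakly to a constant vector $v_a$, and $v_1,\dots,v_k$ is a basis of $\R^k$.
\end{prop}

\begin{proof}
It is enough to consider $y$ in a ball $B_0$ whose concentric double is admissible. Let $\mathcal D\subset B_0$ be countable and dense, and fix approximating points in $M_i$ for each $p\in\mathcal D$.

\emph{Test functions.} For $p\in\mathcal D$ choose smooth, uniformly Lipschitz functions $w_p$ on $M_i$, supported in the double of $B_0$, with $w_p-d_p\to0$ uniformly on $B_0$. For $\tau=1,\frac12,\frac13,\dots$ let $h_{p,\tau}=(1-\tau L)^{-1}w_p$. These functions are smooth, and the spectral theorem gives
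\begin{equation}\label{resolvent}
\|\nabla h_{p,\tau}\|_2\le C,\qquad \|h_{p,\tau}-w_p\|_2=\tau\|Lh_{p,\tau}\|_2\le C\sqrt\tau .
\end{equation}
By Lemma~\ref{clairaut}(a), $S(h_{p,\tau})$ is bounded in $L^2(B_0)$ for each fixed $\tau$.

Let $h$ range over finite sums of the $h_{p,\tau}$, let $w$ range over rational combinations of the $d_p$, and let $P=(p_1,\dots,p_l)$ range over finite tuples in $\mathcal D$. Pass to a subsequence along which the countably many functions
\[
\ip{\nabla d_p}{\nabla d_{p'}},\quad \ip{\nabla h}{\nabla d_{p'}},\quad |\nabla d_{p_1}\wedge\dots\wedge\nabla d_{p_l}|^2,\quad|\nabla h\wedge\nabla w|
\]
converge weakly on $B_0$. Their limits lie in $L^2(\mu)$. Call the first three $\Gamma(p,p')$, $\Gamma(h,p')$ and $W_P$. We may also assume that the measures $|\nabla h|^2m_i$ and $|S(h)|^2m_i$ converge on $B_0$, and by \eqref{mass} that $|\Delta_fd_p|$ converges on $B_0\setminus\{p\}$.

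We claim that
\begin{equation}\label{weaktau}
\Gamma(h_{p,\tau},p')\to\Gamma(p,p')\quad\text{weakly in }L^2(B_0,\mu)\text{ as }\tau\to0 .
\end{equation}
Let $\phi$ be Lipschitz with compact support in $B_0\setminus\{p'\}$. Split $h_{p,\tau}-d_p$ into its truncation at $\pm\epsilon$ and a remainder. By \eqref{resolvent} the remainder has gradient bounded in $L^2$, and it vanishes outside a set of measure $C\tau/\epsilon^2+o(1)$. Applying \eqref{parts} to the truncation and Cauchy-Schwarz to the remainder, we get
\[
\Big|\int\phi\,\big(\Gamma(h_{p,\tau},p')-\Gamma(p,p')\big)\,d\mu\Big|\le C_\phi(\epsilon+\sqrt\tau/\epsilon).
\]
The functions in \eqref{weaktau} are bounded in $L^2$, so the claim follows.

\emph{Choice of the point.} Let $k(y)$ be the largest length of a tuple $P$ with $W_P(y)>0$. Then $1\le k(y)\le n$ almost everywhere. For $P=(p_1,\dots,p_k)$ let $E_P=\{y:W_P(y)>0,\ k(y)=k\}$. These sets cover almost all of $B_0$.

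The Gram determinant of $k$ unit vectors is at most a constant times the value of their Gram form on any unit $\beta$. This inequality passes to weak limits. Hence the matrix $G=(\Gamma(p_a,p_b))$ is positive definite almost everywhere on $E_P$.

Let $\Pi(y)$ be the orthogonal projection of $\R^k$ onto the orthogonal complement of all the vectors $(\Gamma(h_{p_a,\tau},p_b)(y))_{b=1}^k$. By \eqref{weaktau}, $\Pi G=0$ almost everywhere. So these vectors span $\R^k$ at almost every $y\in E_P$.

Almost every such $y$ has the following further properties. It is not in $\mathcal D$, it is a density point of $E_P$, and it is a Lebesgue point of each limit function above. Also each limit measure above has finite upper density with respect to $\mu$ at $y$. Fix such a $y$, and choose $h_1,\dots,h_k$ among the $h_{p_a,\tau}$ whose vectors form a basis.

For every $p\in\mathcal D$ we have $W_{(P,p)}\le1$, and $W_{(P,p)}=0$ on $E_P$. So \eqref{modulus} gives, for small $s$,
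\begin{equation}\label{span}
\limsup_{i\to\infty}\ \sup_{z\in B_0}\int_{B_y(s)}|\nabla d_{p_1}\wedge\dots\wedge\nabla d_{p_k}\wedge\nabla d_z|^2\le\mu(B_y(s)\setminus E_P).
\end{equation}
The right side is $o(\mu(B_y(s)))$ as $s\to0$.

\emph{Rescaling.} Suppose $(Y,\sigma_j^{-1}d,y)\to(Z,q)$ with $\sigma_j\to0$. Let $X_j=(M_{i(j)},\sigma_j^{-2}g)$, based at the point $q_j$ approximating $y$, with renormalized measure. Take $u_a=(d_{p_a}-d_{p_a}(q_j))/\sigma_j$, and replace $h_a$ by $h_a/\sigma_j$. Inner products of gradients are unchanged, while $\Delta_fu_a$ and $|S(h_a)|$ are multiplied by $\sigma_j$. Let $i(j)$ grow fast enough, and pass to a subsequence on which the measures and the maps $u$ converge. Then (ii) follows from \eqref{span}. The weak limits in (i), (iii) and (iv) are the values of the limit functions at the Lebesgue point $y$. The remaining bounds follow from the finite upper densities.
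\end{proof}

\subsection{Regular Points}

Fix a sequence $X_j\to Z$ as in Proposition~\ref{blowup}, and now let $\mu$ denote the limit measure on $Z$. Every ball of fixed radius is eventually admissible. Convergence in $L^1$, in $L^2$ or in measure is meant on each such ball. We will show that, after a linear change of coordinates, $u:Z\to\R^k$ is an isometry. Such a change preserves (i)--(iv).

\begin{lem}\label{ortho}
After a linear change of coordinates, $\ip{\nabla u_a}{\nabla u_b}\to\delta_{ab}$ in $L^1$ and $u:Z\to\R^k$ is $1$-Lipschitz. Moreover, for every $z\in Z$, $t>0$ and unit vector $\beta$, there is $z'\in Z$ with $d(z,z')=t$ and $u(z')=u(z)+t\beta$.
\end{lem}

\begin{proof}
Fix $\beta\ne0$. Let $e>0$ be the constant weak limit of $|\nabla u_\beta|^2$, and let $\lambda$ be the Lipschitz constant of $u_\beta$ on $Z$. Taking minima of the functions $u_\beta(z)+\lambda d_z$ over finer and larger finite nets of $Z$, we obtain $\lambda$-Lipschitz functions $v$ on $X_j$ with $v-u_\beta\to0$ locally uniformly. For a cutoff $\phi\ge0$, (i) and \eqref{parts} give
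\begin{equation}\label{energy}
\int\phi|\nabla u_\beta-\nabla v|^2=\int\phi\,(|\nabla v|^2-|\nabla u_\beta|^2)+o(1)\le(\lambda^2-e)\int\phi+o(1).
\end{equation}
In particular $\lambda^2\ge e>0$.

Given $\epsilon>0$, choose $z\ne z'$ in $Z$ with $u_\beta(z)-u_\beta(z')\ge(\lambda-\epsilon)d(z,z')$. Let $d(z,z')=2\rho$ and let $x$ be a midpoint. On $Z$ we have
\[
0\le u_\beta-u_\beta(z)+\lambda d_z\le\lambda(d_z+d_{z'}-2\rho)+2\epsilon\rho .
\]
Let $s\le\rho/20$. Lemma~\ref{excess} bounds the middle function on $B_x(2s)$. Using this function in both places in \eqref{parts}, together with (i) and \eqref{mass}, we get
\begin{equation}\label{squeeze}
\limsup_{j\to\infty}\ \avg_{B_x(s)}|\nabla u_\beta+\lambda\nabla d_z|^2\le C\big((s/\rho)^\theta+\epsilon\rho/s\big).
\end{equation}
The right side is arbitrarily small if we choose first $s/\rho$ and then $\epsilon$. Since $|\nabla d_z|=1$, it follows that $e=\lambda^2$.

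Now \eqref{energy} shows that $(|\nabla u_\beta|-\lambda)_+\to0$ in $L^2$. As $|\nabla u_\beta|^2$ converges weakly to $\lambda^2$, it converges to $\lambda^2$ in $L^1$. Polarize, and make the linear change which turns the limit matrix into the identity. Then each $u_\beta$ has Lipschitz constant $|\beta|$ on $Z$, so $u$ is $1$-Lipschitz.

The last assertion is proved as for Cheeger's generalized linear functions \cite{Ch}. If it fails, then for some $0<\epsilon<1/3$ we have $u_\beta\le u_\beta(z)+(1-3\epsilon)t$ on the closed ball of radius $t$ about $z$. On $X_j$ put
\[
v=\min\{u_\beta,\ u_\beta(z)-\epsilon t+(1-\epsilon)d_z\}\ \text{ on }B_z(t),\qquad v=u_\beta\ \text{ elsewhere}.
\]
For large $j$ this function is Lipschitz. The set $\{v<u_\beta\}$ contains $B_z(\epsilon t/3)$, and $|\nabla v|=1-\epsilon$ on it. Hence $\int(|\nabla v|^2-|\nabla u_\beta|^2)$ stays below a negative constant. But this integral is at least $2\int\ip{\nabla u_\beta}{\nabla(v-u_\beta)}$, which tends to $0$ by (i).
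\end{proof}

\begin{lem}\label{radial}
Let $z\in Z$, and put $\xi_z=du(\nabla d_z)$ on $X_j$. Then, in $L^1$,
\begin{equation}\label{two}
\nabla d_z-\sum_a(\xi_z)_a\nabla u_a\to0\qquad\text{and}\qquad(u-u(z))\wedge\xi_z\to0 .
\end{equation}
\end{lem}

\begin{proof}
The first statement follows from (ii) and Lemma~\ref{ortho}, uniformly for $z$ in a bounded set. The second is trivial when $k=1$. Assume $k\ge2$, and let $h$ be any $h_a$ or $h_a+h_b$.

\emph{Step 1: slow variation.} Say that functions $F$ on $X_j$ \emph{vary slowly} if, for every ball $B$,
\[
\lim_{s\to0}\limsup_{j\to\infty}\int_B\ \avg_{B_y(s)}|F(y)-F(y')|\,dm(y')\,dm(y)=0 .
\]
By doubling, both marginals of the measure used here are at most $Cm$. So slow variation is preserved under approximation in $L^1$. If $F$ varies slowly, is bounded in $L^2$ and converges weakly to a constant, then it converges to that constant in $L^1$. This is seen by comparing $F$ with its means on $s$-balls.

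Let $P(y,z)=|\nabla h\wedge\nabla d_z|(y)$. Lemma~\ref{clairaut}(b) gives $|P(y,z)-P(z,y)|\le\int_{\gamma_{zy}}|S(h)|$. By (iii) and Lemma~\ref{comp}(b),
\begin{equation}\label{smallS}
\int_{\gamma_{zy}}|S(h)|\to0\quad\text{in }L^1(B\times B)\text{ for every ball }B.
\end{equation}
We claim that $P(\cdot,z_0)$ varies slowly for each $z_0\in Z$. For $z\in B_{z_0}(t)$ and $y'\in B_y(s)$, compare the consecutive terms of
\[
P(y,z_0),\quad P(y,z),\quad P(z,y),\quad P(z,y'),\quad P(y',z),\quad P(y',z_0).
\]
Average over $z$ and integrate over $(y,y')$. By \eqref{modulus} and the $L^2$ bound on $\nabla h$, the first and fifth differences contribute at most $C\omega(t)^{1/2}$ in the limit, and the third at most $C(t)\omega(s)^{1/2}$. The second and fourth tend to $0$ by \eqref{smallS}. Letting $s\to0$ and then $t\to0$ proves the claim.

Let $\beta$ be a unit vector. By Lemma~\ref{ortho} there are points $z_0,z_0'$ at distance $\rho$ from $q$ with $u(z_0)=u(q)+\rho\beta$ and $u(z'_0)=u(q)-\rho\beta$. Then \eqref{squeeze} holds for this pair with $x=q$, $\lambda=1$ and $\epsilon=0$. Fixing $s$ and letting $\rho\to\infty$, we see that $|\nabla h\wedge\nabla u_\beta|$ is approximated in $L^1$ by the functions $P(\cdot,z_0)$. Hence it varies slowly.

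\emph{Step 2: the gradient of $h$.} By Step 1 and (iii), the quadratic form $\beta\mapsto|\nabla h\wedge\nabla u_\beta|^2$ converges in measure to a constant form. Put $b=du(\nabla h)$. In view of Lemma~\ref{ortho}, this says that $|\nabla h|^2I-b\otimes b$ converges in measure to a constant matrix. Since $k\ge2$, the largest eigenvalue of $|\nabla h|^2I-b\otimes b$ is $|\nabla h|^2$. Therefore there are a constant $c$ and a constant vector $\bar b$ with
\begin{equation}\label{bbar}
|\nabla h|^2\to c,\qquad b\otimes b\to\bar b\otimes\bar b\qquad\text{in measure.}
\end{equation}
As $b$ is bounded in $L^2$, its component orthogonal to $\bar b$ tends to $0$ in $L^1$. By (iv), $b$ converges weakly to a nonzero vector $v$, namely $v_a$ or $v_a+v_b$. So $\bar b$ is a nonzero multiple of $v$.

\emph{Step 3: geodesics.} Let $T(t)$ be the unit tangent of $\gamma_{zy}$ at time $t$, and let $\xi(t)=du(T(t))$. For $t\ge\frac12$ write $T=\nabla d_z$, and for $t\le\frac12$ write $T=-\nabla d_y$. Lemma~\ref{comp}(b) then allows us to use \eqref{bbar} and the first part of \eqref{two} at $\gamma_{zy}(t)$. Thus
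\[
|\nabla h\wedge T(t)|^2-\big(c-\ip{\bar b}{\xi(t)}^2\big)\to0
\]
in measure as a function of $(z,y,t)\in B\times B\times[0,1]$. The same holds at $t=1$ as a function of $(z,y)$. By Lemma~\ref{clairaut}(b) and \eqref{smallS}, it follows that $\ip{v}{\xi(t)}^2-\ip{v}{\xi(1)}^2\to0$ in measure.

As $v$ runs over the $v_a$ and $v_a+v_b$, the matrices $v\otimes v$ span all symmetric matrices. Hence $\xi(t)\otimes\xi(t)-\xi(1)\otimes\xi(1)\to0$, and so $\xi(t)\wedge\xi(1)\to0$. These functions are uniformly bounded. For almost every $(z,y)$ we have $\xi(1)=\xi_z(y)$ and $u(y)-u(z)=d(z,y)\int_0^1\xi(t)\,dt$. Therefore $(u(y)-u(z))\wedge\xi_z(y)\to0$ in $L^1(B\times B)$. Averaging over a small ball about a given $z$ and using \eqref{modulus}, we obtain the statement for that $z$.
\end{proof}

Thus $\nabla d_z$ agrees asymptotically with $\nabla|u-u(z)|$ up to sign. It remains to exclude the wrong sign.

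\begin{lem}\label{isom}
The map $u:Z\to\R^k$ is a surjective isometry.
\end{lem}

\begin{proof}
Surjectivity is contained in Lemma~\ref{ortho}. For $z\in Z$ put $w=|u-u(z)|$ and $D_z=d_z-w$. On $Z$ we have $D_z\ge0$, and we must show that $D_z=0$.

\emph{Step 1: the zeros of $D_z$ are density points.} Suppose $D=D_z$ vanishes at $x\ne z$, and let $\rho=d(x,z)$. We claim that
\begin{equation}\label{density}
\mu\big(\{D>0\}\cap B_x(s)\big)\le C\,\frac s\rho\,\mu(B_x(s))\qquad\text{for }s\le\rho/10 .
\end{equation}
Let $\beta=(u(x)-u(z))/\rho$, a unit vector. By Lemma~\ref{ortho} there is $z'$ with $d(x,z')=\rho$ and $u(z')=u(z)+2\rho\beta$. Then $x$ is a midpoint of $z$ and $z'$, and $d_{z'}\ge2\rho-w$. So Lemma~\ref{excess} gives
\begin{equation}\label{flat}
D\le d_z+d_{z'}-2\rho\le Cs(s/\rho)^\theta\qquad\text{on }B_x(s).
\end{equation}

Now fix $0<\lambda\le\rho/10$ and work on $X_j$. Let $\eta$ be a cutoff equal to $1$ on $B_x(2s)$ and supported in $B_x(4s)$, with $|\nabla\eta|\le1/s$. Put $\phi=\eta^2(\lambda-D)_+$. For large $j$ we have $w\ge\rho/3$ and $(\lambda-D)_+\le2\lambda$ on the support of $\phi$.

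By (i), the chain rule and the convexity of the Euclidean norm, $-\int\ip{\nabla\phi}{\nabla w}\ge-o(1)$. Combined with Laplacian comparison, this gives $-\int\ip{\nabla\phi}{\nabla D}\le(2\nu/\rho)\int\phi+o(1)$. Expanding $\nabla\phi$ and using Cauchy-Schwarz, we obtain
\begin{equation}\label{cacc}
\int_{\{D<\lambda\}}\eta^2|\nabla D|^2\le C\Big(\frac\lambda\rho+\frac{\lambda^2}{s^2}\Big)m(B_x(s))+o(1).
\end{equation}
By Lemmas~\ref{ortho} and~\ref{radial}, $\min_\pm|\nabla d_z\pm\nabla w|\to0$ in $L^1$ on $\{w\geq\rho/3\}$. So $|\nabla D|$ is asymptotically either $0$ or $2$ there, and \eqref{cacc} remains true with $|\nabla D|$ in place of $|\nabla D|^2$.

Let $F=\min\{D/\lambda,1\}$, and let $F_s$ be its mean on $B_x(s)$. Applying Lemma~\ref{comp}(c) and letting $j\to\infty$, we find that on $Z$
\[
\avg_{B_x(s)}|F-F_s|\,d\mu\le C\Big(\frac s\rho+\frac\lambda s\Big).
\]
Summing over the dyadic scales between $s_0=2^{-l}s$ and $s$ gives
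\[
F_s\le F_{s_0}+C\,s/\rho+C\lambda/s_0 .
\]
Fix $\alpha$ with $1/(1+\theta)<\alpha<1$, take $s_0$ comparable to $\lambda^\alpha$, and let $\lambda\to0$. Then $\lambda/s_0\to0$, and $F_{s_0}\to0$ by \eqref{flat}. Meanwhile $F$ increases to the indicator function of $\{D>0\}$. This proves \eqref{density}.

\emph{Step 2: a touching ball.} Suppose $D_z(y)>0$. By Lemma~\ref{ortho} there is $z'\ne z$, arbitrarily close to $z$, with $D_z(z')=D_{z'}(z)=0$. We may take it so close that $D_{z'}(y)>0$. Exchanging $z$ and $z'$ if necessary, assume $d(y,z')\le d(y,z)$. Then among the zeros of $D_z$ nearest to $y$ there is one, $x$, different from $z$.

The function $D_z$ is positive on $B_y(d(x,y))$. Moving from $x$ toward $y$ along a segment, we see that $\{D_z>0\}\cap B_x(s)$ contains a ball of radius $s/2$ for all small $s$. By doubling, this contradicts \eqref{density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
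Combine Proposition~\ref{blowup} and Lemma~\ref{isom}.
\end{proof}

\subsection{Stability}

With regular points in hand we can follow the scheme of \cite{SW2}. The proof of the next proposition is the halfway and uniform cut argument of Sormani \cite{So}, as adapted in \cite{SW1,SW2}.

\begin{prop}\label{lifts}
Let $Y$ be as in Theorem~\ref{main}, and suppose every tangent cone at $y$ is $\R^k$, $k\geq1$. Let $U$ be a connected open neighborhood of $y$. Then there is $\sigma_0>0$ such that, in every connected cover of $U$, distinct lifts of $y$ are at least $\sigma_0$ apart.
\end{prop}

\begin{proof}
Otherwise there is a sequence of covers with lifts $\hat y$ whose nearest other lift $\hat y'$ is at distance $\sigma\to0$. Condition \eqref{cond} passes to Riemannian covers. So by Lemma~\ref{transfer}, a ball of fixed radius about each $\hat y$ is a limit of admissible balls.

Let $\hat z$ be a midpoint of $\hat y$ and $\hat y'$, and let $z$ be its projection. We claim that $d(y,z)=\sigma/2$. If the distance were smaller, a segment from $z$ to $y$ would lift to a path from $\hat z$ ending at distance less than $\sigma$ from $\hat y$. It would then end at $\hat y$, although $d(\hat z,\hat y)=\sigma/2$.

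Fix $s<1/40$. Since the tangent cones at $y$ are Euclidean, there is $x\in Y$ with
\[
d(z,x)=(s+o(1))\sigma,\qquad d(y,x)=(\tfrac12+s+o(1))\sigma .
\]
Lift a segment from $z$ to $x$ to a path from $\hat z$ to a point $\hat x$. Both $d(\hat y,\hat x)$ and $d(\hat y',\hat x)$ are at least $d(y,x)$. Lemma~\ref{excess} now gives
\[
(2s+o(1))\sigma\le d(\hat y,\hat x)+d(\hat y',\hat x)-\sigma\le C(n,\Lambda)s^{1+\theta}\sigma ,
\]
which is false when $s$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $Y$ is not a point. Let $x\in Y$ and $U=B_x(R)$, where $\kappa R^2\le1$. By Theorem~\ref{regular} there is a regular point $y$ with $d(x,y)<R/100$. Take $\sigma_0\le R/100$ as in Proposition~\ref{lifts}.

Let $\hat x$ be a lift of $x$ to a connected cover of $U$. Lifting a fixed segment from $x$ to $y$ maps the lifts of $x$ in $B_{\hat x}(R/100)$ injectively to lifts of $y$ in $B_{\hat x}(R/50)$. The latter are $\sigma_0$-separated. By Lemmas~\ref{transfer} and~\ref{comp}(a) there are at most $(CR/\sigma_0)^\nu$ of them, whatever the cover. Thus Lemma~\ref{count} applies, and Lemma~\ref{wang} gives the first assertion.

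In particular $Y$ is semi-locally simply connected. Being connected and locally path connected, it has a simply connected universal cover \cite{Sp}.
\end{proof}

\section{Applications and Examples}\label{appl}

The conclusion of Theorem~\ref{main} is topological, so it is enough that \eqref{cond} hold for metrics $\bar g_i$ uniformly bi-Lipschitz to the given metrics $g_i$. Indeed, a subsequence of $(M_i,\bar g_i,p_i)$ then converges, and the identity maps subconverge to a homeomorphism between the two limits.

We apply this to conformal changes $\bar g=e^{2\varphi}g$; compare \cite{CMT,LX}. For $f=(n-2)\varphi$ and any constant $c$, the standard formulas give
\[
\Ric_{\bar g}+\Hess_{\bar g}f+c\,df\otimes df=\Ric_g-(\Delta\varphi)g+\big(c(n-2)^2-(n-2)\big)d\varphi\otimes d\varphi .
\]
If $\varphi=\gamma\log u$ with $\gamma>0$, then $-\Delta\varphi=-\gamma\Delta u/u+|\nabla\varphi|^2/\gamma$. Hence
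\begin{equation}\label{conf}
\Ric_{\bar g}+\Hess_{\bar g}f+c\,df\otimes df\ge\Ric_g-\gamma\frac{\Delta u}u\,g\qquad\text{if }\ \frac1\gamma\ge(n-2)-c(n-2)^2 .
\end{equation}
Taking $c=1/(n-1)$ gives a result for spectral Ricci lower bounds.

\begin{coro}\label{spectral}
Let $n\ge3$ and $0<\gamma\le\frac{n-1}{n-2}$. Suppose complete manifolds $M_i^n$ carry smooth functions $1\le u_i\le\Lambda$ with $\Ric\ge(\gamma\Delta u_i/u_i-\kappa)g_i$. Then every pointed limit of the $M_i$ satisfies the conclusion of Theorem~\ref{main}.
\end{coro}

Similarly, if $\bar g=V^{-2}g$ and $f=-(n-1)\log V$, then the tensor $\Ric^1_f$ of $\bar g$ is the sub-static tensor $\Ric-V^{-1}\Hess V+V^{-1}(\Delta V)g$ of $g$; see \cite{LX,BF}.

\begin{coro}\label{substatic}
Suppose complete manifolds $M_i^n$ carry smooth functions $1\le V_i\le\Lambda$ with
$V_i\Ric-\Hess V_i+(\Delta V_i)g_i\ge-\kappa g_i$. Then every pointed limit of the $M_i$ satisfies the conclusion of Theorem~\ref{main}.
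\end{coro}

We turn to the examples. Suppose that each neighborhood of some point of $Y$ contains a loop which lifts open to some double cover of $Y$. Then $Y$ has no universal cover. For a loop in an evenly covered neighborhood would lift closed to the universal cover, and hence to every double cover.

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Given $c>1/(n-1)$, choose $\gamma>(n-1)/(n-2)$ satisfying the condition in \eqref{conf}. Antonelli and Xu showed that spectral Ricci bounds allow connected sums in this range of $\gamma$ \cite{AX}. We need infinitely many summands and a uniform bound on $u$, so we give an explicit construction.

Let $a$ be a smooth, positive, even, convex function with $a(t)=|t|$ for $|t|\ge1$. Let $Q$ be the quotient of $(\R\times S^{n-1},\,dt^2+a^2g_{S^{n-1}})$ by $(t,\vartheta)\mapsto(-t,-\vartheta)$. It is a punctured $\R P^n$, and it is Euclidean outside its core $\{|t|<1\}$. With $W=(n-1)a''/a\ge0$ and $v=a^{2-n}$ we have
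\[
\Ric\ge-Wg,\qquad\Delta v=-\tfrac{n-2}{n-1}Wv,\qquad v\ge1\ \text{ on the support of }W .
\]
Put $A=(\gamma\frac{n-2}{n-1}-1)^{-1}>0$. Then
\[
\gamma\Delta(1+Av)+W(1+Av)=W(1-v)\le0 .
\]

In a flat torus choose small disjoint balls $B_{x_l}(\rho_l)$ converging to a point $x_\infty$. Choose $s_l<\rho_l/2$ with $s_l^{n-2}\le\rho_l^n$. Let $M_i$ be obtained by replacing $B_{x_l}(s_l)$, for each $l\le i$, by the core of $Q$ scaled by $s_l$. Let $v_l$ be the corresponding copy of $v$. Let $\chi_l$ be a cutoff which is $1$ inside radius $\rho_l/2$ and $0$ outside radius $\rho_l$. On the annulus between these radii, $|\Delta(\chi_lv_l)|\le Cs_l^{n-2}\rho_l^{-n}\le C$.

The functions $u_i=1+A\sum_{l\le i}\chi_lv_l$ are uniformly bounded and satisfy $\Ric\ge(\gamma\Delta u_i/u_i-\kappa)g_i$ for a fixed $\kappa$. By \eqref{conf}, the metrics $u_i^{2\gamma}g_i$ and the functions $f_i=(n-2)\gamma\log u_i$ satisfy \eqref{cond} with $c$ in place of $1/(n-1)$.

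A subsequence of these metrics converges to a space homeomorphic to the torus with all the replacements made. Collapsing the complement of the $l$-th core maps this space onto $\R P^n$. Pulling back $S^n\to\R P^n$ gives a double cover to which a loop in that core lifts open. The cores converge to $x_\infty$, so there is no universal cover.
\end{proof}

The same example shows that the range of $\gamma$ in Corollary~\ref{spectral} is optimal.

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Let $\Sigma_i$ be $S^{n-2}$ with $i$ handles $S^1\times S^{n-3}$ attached by connected sum. Choose the handles to shrink rapidly and accumulate at one point, so that the $\Sigma_i$ converge to a space $\Sigma_\infty$ containing all of them. Each $\Sigma_i$ embeds in $S^{n-1}$ as the boundary of a handlebody. So $S^{n-1}$ has a metric $G_i$ in which a collar of $\Sigma_i$ is the Riemannian product $\Sigma_i\times[-i,i]$.

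Choose a smooth family of metrics $g_t$ on $S^{n-1}$ with $\partial_tg_t>0$, with $g_t=t^2g_{S^{n-1}}$ for very small $t$, and with $g_t=(t/i)^2G_i$ for $t\ge i/2$. Let $M_i=(\R^n,dt^2+g_t)$. The function $t^2$ is smooth and proper, and $\Hess t^2=2dt^2+t\,\partial_tg_t>0$. Hence $\Ric+\Hess f_i\ge0$ for $f_i=F_i(t^2)$, provided $F_i$ is convex and $F_i'$ is sufficiently large.

Take base points on the middle of the collar at $t=i$. The pointed limit is $\Sigma_\infty\times\R^2$. Each handle contains a loop which lifts open to a double cover, so this space has no universal cover.
\end{proof}

\end{document}
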